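\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dtv}{d_{TV}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}

\title{Small time total variation bounds for diffusions with unbounded drift: an elementary proof by dyadic freezing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the bound of Bras, Pag\`es and Panloup on the total variation distance at a small time $t$ between two elliptic diffusions with a common initial value. We freeze the coefficients at the times $t-2^{-k}t$. Two consecutive approximations are conditionally Gaussian, and their distances are dominated by a geometric series. No information on the density of the diffusion is needed, not even its existence. For the one-step Euler-Maruyama scheme, the argument gives the optimal rate $t^{1/2}$ for Lipschitz coefficients, in place of $t^{r/(2r+1)}$ for a $\mathcal{C}^{2r}_b$ noise coefficient. The drift may be unbounded, and the bound grows at most linearly in the initial value.
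\end{abstract}

\textbf{\textit{MSC Classification--}} 60H10, 60H35, 65C30

\section{Introduction}

The error made by one Euler-Maruyama step of length $t$ is of order $t$ in $L^2$, by It\^o's isometry. Measuring it in total variation is more delicate, because the test functions have no regularity. More generally, given a Brownian motion $W$ and two Stochastic Differential Equations (SDEs) in $\R^d$,
\begin{align*}
dX^x_t &= b_1(t,X^x_t)dt+\sigma_1(t,X^x_t)dW_t, \qquad X_0^x=x,\\
dY^x_t &= b_2(t,Y^x_t)dt+\sigma_2(t,Y^x_t)dW_t, \qquad Y_0^x=x,
\end{align*}
one would like to estimate $\dtv(X^x_t,Y^x_t)$ for small $t$. Here the coefficients are Lipschitz continuous, the $\sigma_i$ are bounded and elliptic, and the $b_i$ may grow linearly.

The main theorem of Bras, Pag\`es and Panloup \cite[Theorem 2.2]{BPP} states that if the $\sigma_i$ are $\mathcal{C}^{2r}_b$ and the $b_i$ are $\mathcal{C}^1$, then
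$$ \dtv(X^x_t,Y^x_t)\le C\big(t^{1/2}+|\sigma_1(0,x)-\sigma_2(0,x)|\big)^{2r/(2r+1)}+Ce^{c|x|^2}t^{1/2}. $$
Their proof truncates the drifts and removes them by a Girsanov-type formula for the densities. It then interpolates between the Wasserstein distance and the derivatives of order $2r$ of the densities, by Richardson-Romberg extrapolation. These derivatives are controlled by the theory of parabolic equations \cite{Friedman}. The same paper shows that the rate cannot be better than $t^{1/2}$.

The exponent $1/2$ can be reached through expansions of the density, and we do not claim it as new. For bounded and sufficiently smooth coefficients, it follows by taking one step and horizon $t$ in the estimate of Gobet and Labart \cite[Theorem 2.3]{GL}, which rests on Malliavin calculus. For less regular coefficients one has the parametrix method, see \cite{KKM} for bounded drifts and \cite{MPZ,BK} for drifts with linear growth. It writes the density as a Gaussian kernel frozen at the terminal point, plus a remainder of order $t^{1/2}$ in $L^1$ when the noise coefficient is Lipschitz \cite[Section 2]{BK}. Along this route one has to justify the expansion, estimate a singular kernel, and move the freezing point back to $x$.

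In this note we use only the $L^2$ error of one Euler step and the distance between two Gaussian laws. Fix $t$, and let $\xi_s$ be obtained by following $X^x$ up to time $s$ and then making a single Euler step from $s$ to $t$. Thus $\xi_0$ is the Euler-Maruyama scheme and $\xi_t=X^x_t$. The vectors $\xi_{t-h}$ and $\xi_{t-h/2}$ are at distance $O(h)$ in $L^2$. Given the past at time $t-h/2$, they are \emph{both} Gaussian, with standard deviations of order $h^{1/2}$. Their total variation distance is therefore $O(h^{1/2})$, and it remains to sum over $h=t,t/2,t/4,\dots$ An unbounded drift requires no separate treatment.

The idea of freezing the coefficients shortly before the terminal time is due to Fournier and Printems \cite{FP}, who used it to prove the existence of densities by Fourier analysis. It was developed with Besov spaces in \cite{DR,Romito}, and with an interpolation method that combines approximations at geometric scales in \cite{BC}. Telescoping sums are also standard in weak error analysis \cite{BT}, where the exact diffusion is run last, so that derivatives of its semigroup are needed. What we add is the direct comparison in total variation of two consecutive frozen approximations, which we have not found in the literature.

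\bigskip

\textsc{Notations}

The symbol $|\cdot|$ stands for the Euclidean norm of a vector and for the Frobenius norm of a matrix, and $\|Z\|_2=(\E|Z|^2)^{1/2}$. For random vectors $Z,Z'$ in $\R^d$ we set, with the normalization of \cite{BPP},
$$ \dtv(Z,Z')=\sup\big\{|\E f(Z)-\E f(Z')| \ : \ f:\R^d\to[-1,1] \text{ measurable}\big\}\in[0,2]. $$
One may restrict the supremum to continuous $f$, since bounded continuous functions are dense in $L^1$ of any finite Borel measure on $\R^d$. If $Z$ and $Z'$ have positive densities $p$ and $q$, Pinsker's inequality \cite[Lemma 2.5]{Tsybakov} reads
\begin{equation}\label{eq:pinsker}
\dtv(Z,Z')^2\le 2\int_{\R^d}p\log(p/q).
\end{equation}
A function $g(t,x)$ is $\mathcal{C}^r_b$ if it is $r$ times continuously differentiable in $x$ and bounded together with these derivatives. The value of the constant $C$ may differ between occurrences.

\section{Main results}

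Let $T>0$ and let $W$ be a standard $d$-dimensional Brownian motion for a filtration $(\F_t)$. For $t\in[0,T]$, let
\begin{align}
\label{eq:X} X^x_t&=x+\int_0^tb_1(s,X^x_s)ds+\int_0^t\sigma_1(s,X^x_s)dW_s,\\
\label{eq:Y} Y^x_t&=x+\int_0^tb_2(s,Y^x_s)ds+\int_0^t\sigma_2(s,Y^x_s)dW_s,
\end{align}
where $b_i:[0,T]\times\R^d\to\R^d$ and $\sigma_i:[0,T]\times\R^d\to\R^{d\times d}$. The corresponding one-step Euler-Maruyama schemes are
$$ \bar X^x_t=x+tb_1(0,x)+\sigma_1(0,x)W_t,\qquad \bar Y^x_t=x+tb_2(0,x)+\sigma_2(0,x)W_t, $$
and we put $\Delta b(x)=|b_1(0,x)-b_2(0,x)|$ and $\Delta\sigma(x)=|\sigma_1(0,x)-\sigma_2(0,x)|$.

Given $L,\sigma_0>0$, we say that a pair $(b,\sigma)$ satisfies (H) if, for all $s,u\in[0,T]$ and $y,z\in\R^d$:
\begin{itemize}
\item $|b(s,y)-b(u,z)|+|\sigma(s,y)-\sigma(u,z)|\le L\big(|s-u|^{1/2}+|y-z|\big)$;
\item $|\sigma(s,y)|\le L$ and $\sigma(s,y)\sigma(s,y)^\top\ge\sigma_0^2I_d$.
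\end{itemize}
By It\^o's existence theorem, the associated SDE then has a unique strong solution, which is bounded in $L^2$ on $[0,T]$.

\begin{theorem}\label{thm:sharp}
Assume that $(b_1,\sigma_1)$ and $(b_2,\sigma_2)$ satisfy \textup{(H)}. There is a constant $C$, depending only on $L$ and $T$, such that for all $t\in[0,T]$ and $x\in\R^d$,
\begin{equation}\label{eq:euler}
\dtv(X^x_t,\bar X^x_t)\le\frac{C}{\sigma_0}\big(t^{1/2}+t|b_1(0,x)|\big)
\end{equation}
and
\begin{equation}\label{eq:two}
\dtv(X^x_t,Y^x_t)\le\frac{C}{\sigma_0}\Big(t^{1/2}(1+\Delta b(x))+\Delta\sigma(x)+t(|b_1|+|b_2|)(0,x)\Big).
\end{equation}
\end{theorem}

The main theorem of \cite{BPP} is a direct consequence.

\begin{theorem}[{\cite[Theorem 2.2]{BPP}}]\label{thm:BPP}
Let $r\ge1$ be an integer. For $i=1,2$, suppose that $b_i$ and $\sigma_i$ are Lipschitz in time, uniformly in space, that $b_i$ is $\mathcal{C}^1$ in space with bounded derivatives, that $\sigma_i$ is $\mathcal{C}^{2r}_b$, and that $\sigma_i\sigma_i^\top\ge\sigma_0^2I_d$ for some $\sigma_0>0$. Then for all $t\in[0,T]$ and $x\in\R^d$,
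\begin{align}
\label{eq:BPP} \dtv(X^x_t,Y^x_t)&\le C\big(t^{1/2}+\Delta\sigma(x)\big)^{2r/(2r+1)}+Ce^{c|x|^2}t^{1/2},\\
\label{eq:BPP:euler} \dtv(X^x_t,\bar X^x_t)&\le Ct^{r/(2r+1)}+Ce^{c|x|^2}t^{1/2}.
\end{align}
One can take $c=1$, and $C$ depending only on $T$, $\sigma_0$, $\sup|\sigma_i|$, $|b_i(0,0)|$ and the Lipschitz constants of the coefficients.
\end{theorem}

\begin{remark}
The quantities $|b_i(0,0)|$ are not listed among the parameters of $C$ in \cite{BPP}, but they enter the proof given there through the linear growth bound on $b_i$. They cannot be omitted: if $d=1$, $\sigma_1=\sigma_2=1$, $b_1=v$ and $b_2=0$, then $\dtv(X^0_t,Y^0_t)\to2$ as $v\to\infty$, however small $t>0$ is.
\end{remark}

\begin{remark}
The three variants of Theorem \ref{thm:BPP} in \cite{BPP} follow as well. Theorem 2.1 there is the case $r=1$. Theorem 2.5 there bounds the distance, for smoother coefficients, by a constant times the bracket in \eqref{eq:two} raised to the power $2r/(2r+1)$. This follows from \eqref{eq:two} because $\dtv\le2$. Theorem 2.8 there gives the rate $t^{1/2}e^{c\sqrt{\log(1/t)}}$ when $\Delta\sigma(x)=0$, under a hypothesis on the derivatives of all even orders of the densities. By \eqref{eq:two}, both this hypothesis and the extra factor can be dropped.
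\end{remark}

\section{Proof of the Theorems}

\subsection{Preliminary result}

For non-degenerate Gaussian vectors, the $L^2$ distance controls the total variation distance. Bounds of this kind are classical (see \cite{DMR} for two-sided estimates); we prove the form that we need.

\begin{lemma}\label{lem:gauss}
Let $\zeta\sim\mathcal{N}(0,I_d)$, $G=m+A\zeta$ and $G'=n+B\zeta$, where $m,n\in\R^d$ and where $A,B\in\R^{d\times d}$ satisfy $AA^\top\ge\lambda^2I_d$ and $BB^\top\ge\lambda^2I_d$ for some $\lambda>0$. Then
$$ \dtv(G,G')\le\frac{\sqrt2}{\lambda}\|G-G'\|_2=\frac{\sqrt2}{\lambda}\big(|m-n|^2+|A-B|^2\big)^{1/2}. $$
\end{lemma}

\begin{proof}
Let $p$ and $q$ be the densities of $G$ and $G'$. Up to an additive constant, $\log(p/q)$ equals
$$ \ell(y)=\tfrac12|B^{-1}(y-n)|^2-\tfrac12|A^{-1}(y-m)|^2. $$
Average \eqref{eq:pinsker} and the same inequality with $p$ and $q$ exchanged. With $M=B^{-1}A$, this gives
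\begin{align*}
\dtv(G,G')^2&\le\int_{\R^d}(p-q)\log(p/q)=\E\ell(G)-\E\ell(G')\\
&=\tfrac12|B^{-1}(m-n)|^2+\tfrac12|A^{-1}(m-n)|^2+\tfrac12\big(|M|^2+|M^{-1}|^2-2d\big).
\end{align*}
Moreover,
$$ |M|^2+|M^{-1}|^2-2d=\big|M-(M^{-1})^\top\big|^2=\big|B^{-1}(A-B)+(A^{-1}(A-B))^\top\big|^2. $$
The operator norms of $A^{-1}$ and $B^{-1}$ are at most $1/\lambda$, so $\dtv(G,G')^2\le\lambda^{-2}(|m-n|^2+2|A-B|^2)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

\begin{proof}
The case $t=0$ is trivial. Fix $t\in(0,T]$ and $x\in\R^d$. For $s\in[0,t]$ set
\begin{equation}\label{eq:xi}
\beta_s=b_1(s,X^x_s),\qquad\gamma_s=\sigma_1(s,X^x_s),\qquad\xi_s=X^x_s+(t-s)\beta_s+\gamma_s(W_t-W_s).
\end{equation}
Then $\xi_0=\bar X^x_t$. The usual $L^2$ estimate for one Euler step, proved in Lemma \ref{lem:strong}, reads
\begin{equation}\label{eq:strong}
\|X^x_t-\xi_s\|_2\le K(t-s),\qquad K=C\big(1+t^{1/2}|b_1(0,x)|\big).
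\end{equation}

$\bullet$ \textbf{Two freezing times.} Let $0\le s<u<t$. The vector $\zeta=(W_t-W_u)/\sqrt{t-u}$ is standard Gaussian and independent of $\F_u$. For $v\in\{s,u\}$ we have $\xi_v=m_v+A_v\zeta$, where
$$ m_v=X^x_v+(t-v)\beta_v+\gamma_v(W_u-W_v)\qquad\text{and}\qquad A_v=\sqrt{t-u}\,\gamma_v $$
are $\F_u$-measurable and $A_vA_v^\top\ge\sigma_0^2(t-u)I_d$. Hence Lemma \ref{lem:gauss} applies conditionally on $\F_u$: for every measurable $f:\R^d\to[-1,1]$,
$$ \big|\E[f(\xi_s)-f(\xi_u)\,|\,\F_u]\big|\le\frac{\sqrt2}{\sigma_0\sqrt{t-u}}\,\E\big[|\xi_s-\xi_u|^2\,\big|\,\F_u\big]^{1/2}. $$
Taking expectations and using Jensen's inequality, we get
\begin{equation}\label{eq:step}
\dtv(\xi_s,\xi_u)\le\frac{\sqrt2}{\sigma_0\sqrt{t-u}}\|\xi_s-\xi_u\|_2.
\end{equation}

$\bullet$ \textbf{Dyadic sum.} Let $h_k=2^{-k}t$ and $t_k=t-h_k$ for $k\ge0$. By \eqref{eq:strong} we have $\|\xi_{t_k}-\xi_{t_{k+1}}\|_2\le\frac32Kh_k$. Since $t-t_{k+1}=h_k/2$, inequality \eqref{eq:step} yields
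$$ \dtv(\xi_{t_k},\xi_{t_{k+1}})\le\frac{3K}{\sigma_0}h_k^{1/2}. $$
By \eqref{eq:strong} again, $\xi_{t_k}\to X^x_t$ in $L^2$. So for every continuous $f:\R^d\to[-1,1]$,
$$ |\E f(X^x_t)-\E f(\bar X^x_t)|=\lim_{n\to\infty}|\E f(\xi_{t_n})-\E f(\xi_{t_0})|\le\frac{3K}{\sigma_0}\sum_{k\ge0}h_k^{1/2}\le\frac{11K}{\sigma_0}t^{1/2}. $$
Taking the supremum over $f$ proves \eqref{eq:euler}.

\smallskip

$\bullet$ \textbf{Conclusion.} Lemma \ref{lem:gauss} with $\zeta=W_t/\sqrt t$ and $\lambda=\sigma_0\sqrt t$ gives
$$ \dtv(\bar X^x_t,\bar Y^x_t)\le\frac{\sqrt2}{\sigma_0}\big(t^{1/2}\Delta b(x)+\Delta\sigma(x)\big). $$
Adding \eqref{eq:euler} and its counterpart for $\dtv(Y^x_t,\bar Y^x_t)$, we obtain \eqref{eq:two}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:BPP} using Theorem \ref{thm:sharp}}

\begin{proof}
As $|s-u|\le T^{1/2}|s-u|^{1/2}$ on $[0,T]$, both pairs $(b_i,\sigma_i)$ satisfy (H) for some $L$. Furthermore,
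$$ \Delta b(x)\le(|b_1|+|b_2|)(0,x)\le(|b_1|+|b_2|)(0,0)+2L|x|\le Ce^{|x|^2}. $$
Since $\dtv\le2$ and $t\le T^{1/2}t^{1/2}$, inequality \eqref{eq:two} implies
$$ \dtv(X^x_t,Y^x_t)\le C\min\big(1,t^{1/2}+\Delta\sigma(x)\big)+Ce^{|x|^2}t^{1/2}. $$
This gives \eqref{eq:BPP}, because $\min(1,a)\le a^{2r/(2r+1)}$ for $a\ge0$. In the same way \eqref{eq:euler} gives \eqref{eq:BPP:euler}.
\end{proof}

\section{Counterexample}

The exponent $1/2$ in \eqref{eq:euler} cannot be increased. This was shown in \cite[Section 4]{BPP} by expanding the density of a geometric Brownian motion and then localizing. In the following example it is enough to test one half-line.

\begin{proposition}
In dimension $1$, there are coefficients $b_1$ and $\sigma_1\ge1$, both $\mathcal{C}^r_b$ for every $r$ and independent of time, such that for all $t>0$,
$$ \dtv(X^0_t,\bar X^0_t)\ge\frac{e^{-t/32}}{\sqrt{8\pi}}\,t^{1/2}. $$
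\end{proposition}

\begin{proof}
The function $\phi(w)=2w+1-\cos w$ satisfies $\phi(0)=0$ and $1\le\phi'\le3$. By It\^o's formula, $X^0_t=\phi(W_t)$ solves \eqref{eq:X} with $b_1=\frac12\cos\circ\,\phi^{-1}$ and $\sigma_1=2+\sin\circ\,\phi^{-1}$, and these coefficients have the stated properties. We have $\PP(X^0_t>0)=1/2$ and $\bar X^0_t=t/2+2W_t$. Taking for $f$ the sign function,
\[ \dtv(X^0_t,\bar X^0_t)\ge2\PP(\bar X^0_t>0)-1=\PP\big(|W_1|\le t^{1/2}/4\big)\ge\frac{t^{1/2}}{2}\cdot\frac{e^{-t/32}}{\sqrt{2\pi}}. \qedhere \]
\end{proof}

\appendix

\section{Appendix}

For completeness we prove the standard estimate \eqref{eq:strong}.

\begin{lemma}\label{lem:strong}
Assume that $(b_1,\sigma_1)$ satisfies \textup{(H)} and let $\xi_s$ be given by \eqref{eq:xi}. There is a constant $C$, depending only on $L$ and $T$, such that for $0\le s\le t\le T$ and $x\in\R^d$,
$$ \|X^x_t-\xi_s\|_2\le C\big(1+t^{1/2}|b_1(0,x)|\big)(t-s). $$
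\end{lemma}

\begin{proof}
For $0\le s\le u\le t$, let $\delta(s,u)=\max(\|\beta_u-\beta_s\|_2,\|\gamma_u-\gamma_s\|_2)$. By (H), Minkowski's inequality and It\^o's isometry,
\begin{equation}\label{eq:delta}
\delta(s,u)\le L\big((u-s)^{1/2}+\|X^x_u-X^x_s\|_2\big)\le L(1+L)(u-s)^{1/2}+L\int_s^u\|\beta_v\|_2\,dv.
\end{equation}
Since $\|\beta_u\|_2\le|b_1(0,x)|+\delta(0,u)$, Gronwall's lemma gives
$$ \|\beta_u\|_2\le e^{LT}\big(|b_1(0,x)|+L(1+L)T^{1/2}\big). $$
Inserting this in \eqref{eq:delta} and using $u-s\le t^{1/2}(u-s)^{1/2}$, we find
$$ \delta(s,u)\le C\big(1+t^{1/2}|b_1(0,x)|\big)(u-s)^{1/2}. $$
Finally $X^x_t-\xi_s=\int_s^t(\beta_u-\beta_s)du+\int_s^t(\gamma_u-\gamma_s)dW_u$, so that
\[ \|X^x_t-\xi_s\|_2\le\int_s^t\delta(s,u)du+\Big(\int_s^t\delta(s,u)^2du\Big)^{1/2}\le C(T^{1/2}+1)\big(1+t^{1/2}|b_1(0,x)|\big)(t-s). \qedhere \]
\end{proof}

\end{document}
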